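\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Gnp}{\mathbb{G}(n,p)}

\title{A short proof of the threshold bounds for\\ $K_{2,t}$-bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph percolates in the $K_{2,t}$-bootstrap process if its missing edges can be inserted one by one so that each completes a copy of $K_{2,t}$. Bidgoli, Mohammadian and Tayfeh-Rezaie bounded the threshold of this property in the Erd\H{o}s--R\'enyi model from both sides for all $t\geqslant4$, and showed that it has order $n^{-10/13}$ when $t=4$. We give a short proof of these results. Both lower bounds come from one count of the edges lost when vertices with many common neighbors are identified. The same tools show that their upper bound is sharp for $t=5$ and is not sharp for any even $t\geqslant6$.\\[3mm]
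\noindent{\bf AMS Mathematics Subject Classification\,(2020):} 05C80, 60K35.
\end{abstract}

\section{Introduction}

Graph bootstrap percolation is a process in which the edge set of a graph grows according to a local rule. It goes back to the work of Bollob\'as \cite{bol} on weak saturation, and Balogh, Bollob\'as and Morris \cite{bal} were the first to start it from a random graph.

All graphs below are finite and, except for the quotient graphs in Section 3, simple. The {\sl $H$-bootstrap process} on a graph $G$ keeps adding any missing edge that completes a new copy of $H$. If it ends with the complete graph on $V(G)$, then $G$ {\sl percolates}. Let $\Gnp$ be the random graph on $n$ vertices with independent edges of probability $p$, and let $p_c(n;H)$ be the infimum of those $p$ for which $\Gnp$ percolates with probability at least $1/2$. We write $f\ll g$ or $g\gg f$ when $f/g\to0$, and {\sl with high probability} means with probability tending to $1$. Percolation is an increasing property. So $p_c(n;H)=\mathrm{O}(q)$ if it holds with high probability whenever $p\gg q$, and $p_c(n;H)=\Omega(q)$ if it fails with high probability whenever $p\ll q$.

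The problem of finding $p_c(n;H)$ for complete bipartite $H$ was raised in \cite{bal}. Bidgoli, Mohammadian and Tayfeh-Rezaie \cite{bmt} proved for each fixed $t\geqslant4$ that
$$p_c(n;K_{2,t})=\mathrm{O}\big(n^{-1/\eta(t)}\big)\quad\text{and}\quad p_c(n;K_{2,t})=\Omega\big(n^{-t/(2t-3)}\big),$$
where
$$\eta(t)=\frac{6t^2-14t+12}{3t^2-4t+8}\ \text{ for even $t$},\qquad \eta(t)=\frac{2t^2-4t+2}{t^2-t+2}\ \text{ for odd $t$}.$$
They also proved that
$$p_c(n;K_{2,4})=\Theta\big(n^{-10/13}\big).$$
Complete bipartite graphs with larger parts were later studied by Bayraktar and Chakraborty \cite{bay}. Recently, Kolesnik et al.\ \cite{kol} expressed the exponent of $p_c(n;H)$, for every $H$, through an infimum over an infinite family of graphs. Their theorem leaves this infimum to be evaluated and allows logarithmic factors, and for $K_{2,4}$ they refer to \cite{bmt}. We know of no proof of the three estimates above other than the original one.

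We reprove all three, as Theorems \ref{upper}, \ref{lower} and \ref{four}. The main simplification is in the lower bounds. In \cite{bmt}, each of them is obtained by constructing the final graph of the process and analyzing how a further copy of $K_{2,t-1}$ could overlap its pieces. Here both follow from Lemma \ref{cost}, which counts edges in a quotient graph and needs no analysis of overlaps. For the upper bound we follow the plan of \cite{bmt}, with a variant of their construction whose density can be checked one star at a time.

Some of the tools in Section 3 have appeared before. Fabian, Morris and Szab\'o \cite{fms} used an evolving vertex partition to bound the running time of the $K_{2,t}$-bootstrap process, and sets of twins are also united in the computation of the weak saturation number of $K_{2,t}$ in \cite{mmt}. Our histories are modeled on the witness sets of \cite{bal}, and stopping at the first large history is the device of Aizenman and Lebowitz \cite{al}.

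We end with some notation. The neighborhood of a vertex $x$ is $N(x)$, and $G[W]$ is the subgraph induced on $W$. Vertices $x$ and $y$ are {\sl twins} if $N(x)\setminus\{y\}=N(y)\setminus\{x\}$. This means that interchanging $x$ and $y$ is an automorphism, so it is an equivalence relation. The {\sl density} of $G$ is $|E(G)|/|V(G)|$, and $m(G)$ is the largest density of a subgraph of $G$. From now on $t\geqslant4$ is fixed, and $\widehat{G}$ is the final graph of the $K_{2,t}$-bootstrap process on $G$.

\section{The upper bound}

We show that $t+1$ twins are enough for percolation, and then exhibit a sparse graph that produces them. Only two results on random graphs are used in this paper. One is that, for $p\gg\log n/n$, with high probability $\Gnp$ is connected and has minimum degree at least $t+1$; see \cite[Chapters 3 and 4]{fri}. The other is the following.

\begin{theorem}[Bollob\'as \cite{bo}]\label{small}
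If $F$ is a fixed graph with $m(F)>0$, then with high probability $\Gnp$ has a copy of $F$ when $p\gg n^{-1/m(F)}$, and has none when $p\ll n^{-1/m(F)}$.
\end{theorem}

The next observation is from \cite{bmt}.

\begin{lemma}\label{twin}
Two vertices with at least $t-1$ common neighbors in $\widehat{G}$ are twins in $\widehat{G}$.
\end{lemma}

\begin{proof}
If a third vertex were adjacent to exactly one of them, then joining it to the other would complete a copy of $K_{2,t}$.
\end{proof}

\begin{lemma}\label{spread}
Let $G$ be a connected nonbipartite graph with minimum degree at least $t+1$. If $\widehat{G}$ has $t+1$ pairwise twins, then $G$ percolates.
\end{lemma}

\begin{proof}
We work in $\widehat{G}$. Suppose that $x$ lies in a set $T$ of $t+1$ pairwise twins. Any two neighbors $y,z$ of $x$ are adjacent to all of $T\setminus\{y,z\}$, so they are twins by Lemma \ref{twin}. In particular, every neighbor of $x$ also lies in a set of $t+1$ pairwise twins. By connectivity, the argument applies to every vertex $x$. Hence the ends of any walk of even length are twins. In a connected nonbipartite graph such a walk joins every two vertices. So all vertices are twins, and $\widehat{G}$, which has an edge, is complete.
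\end{proof}

\begin{definition}\label{seed}
Put $r=\lfloor(t-1)/2\rfloor$ and $s=t-2-r$. The graph $S_t$ consists of an edge $uv$ and the following disjoint stars, attached to $u$ and $v$ as shown. A star without leaves is just its center.
$$\begin{array}{c|c|c|c|c}
\text{type}&\text{copies}&\text{leaves per copy}&\text{leaves joined to}&\text{center joined to}\\ \hline
\text{I}&r&t-1&u&\text{neither}\\
\text{II}&r+1&s&v&u\\
\text{III}&t&s-1&u&v
\end{array}$$
\end{definition}

\begin{lemma}\label{density}
We have $m(S_t)\leqslant\eta(t)$.
\end{lemma}

\begin{proof}
Write $\eta=\eta(t)$, $a=(t-1)(2-\eta)-\eta$ and $b=s(2-\eta)+1-\eta$. Over a common denominator $D$, these numbers are as follows.
$$\begin{array}{c|c|c|c|c|c}
t&D&D\eta&D(2-\eta)&Da&Db\\ \hline
2r+1\ \ (r\geqslant2)&2r^2+r+1&4r^2&2r+2&4r&r-1\\
2r+2\ \ (r\geqslant1)&3r^2+4r+3&6r^2+5r+2&3r+4&6r+2&3r+1
\end{array}$$
In both rows,
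\begin{equation}\label{ineq}
1<\eta<2,\qquad 0\leqslant b\leqslant2-\eta,\qquad 0\leqslant ra\leqslant\eta,\qquad ra+(r+1)b+1\leqslant2\eta.
\end{equation}

Given $W\subseteq V(S_t)$, we must show that $f(W)=|E(S_t[W])|-\eta|W|$ is at most $0$. Assign each edge of $S_t[W]$ other than $uv$ to its end that is a leaf of a star, if there is one, and otherwise to its end that is a center. A star vertex in $W$ contributes to $f(W)$ the number of its assigned edges minus $\eta$. This is negative except for a leaf with both neighbors in $W$, which contributes $2-\eta$. Therefore:
\begin{itemize}
\item a star of type I contributes at most $a$ if $u\in W$, and at most $0$ otherwise;
\item a star of type II contributes at most $b$ if $u,v\in W$, and at most $\max\{0,b-1\}=0$ otherwise;
\item a star of type III contributes at most $\max\{0,b-(2-\eta)\}=0$.
\end{itemize}
So $f(W)$ is at most $0$ if $u\notin W$, at most $ra-\eta$ if $u\in W$ and $v\notin W$, and at most $ra+(r+1)b+1-2\eta$ if $u,v\in W$. Now apply \eqref{ineq}.
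\end{proof}

\begin{theorem}\label{upper}
For every fixed $t\geqslant4$, we have $p_c(n;K_{2,t})=\mathrm{O}(n^{-1/\eta(t)})$.
\end{theorem}

\begin{proof}
Let $p\gg n^{-1/\eta(t)}$. With high probability $G=\Gnp$ is connected, has minimum degree at least $t+1$ and, by Theorem \ref{small} and Lemma \ref{density}, contains a triangle and a copy of $S_t$. We apply Lemma \ref{twin} three times in $\widehat{G}$.

First, $u$ and the centers of type I are $r+1$ pairwise twins. Next, $v$ and any center of type II are adjacent to all these twins and share $s$ leaves. As $r+1+s=t-1$, the vertex $v$ and the centers of type II are $r+2$ pairwise twins. Finally, $u$ and any center of type III are adjacent to all these $r+2$ twins and share $s-1$ leaves. So the $t$ centers of type III are twins of $u$, and $G$ percolates by Lemma \ref{spread}.
\end{proof}

\section{The lower bounds}

In this section we replace the bootstrap process by a process that merges sets of vertices. Given a partition of $V(G)$ into classes, call two classes, possibly equal, {\sl adjacent} if some edge of $G$ has one end in the first and its other end in the second. The {\sl quotient graph} has the classes as vertices and the adjacent pairs as edges. It may have loops, but it has no multiple edges.

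\begin{definition}\label{merge}
Start with the partition of $V(G)$ into singletons and repeat the following step, called a {\sl merge}, for as long as possible. Choose distinct classes $X,Y$ and an inclusion-minimal family of classes, the {\sl links}, that are adjacent to both $X$ and $Y$ and together contain at least $t-1$ vertices. Then replace $X$ and $Y$ by $X\cup Y$. We allow $X$ and $Y$ themselves to be links.

The {\sl participants} of a merge $\mu$ are $X$, $Y$ and the links. Let $\ell(\mu)$ be the number of links, and $\sigma(\mu)$ the number of participants that are singletons. The {\sl history} of $\mu$ is the set of merges defined recursively as the union of $\{\mu\}$ and the histories of the merges that produced the nonsingleton participants of $\mu$.
\end{definition}

We fix one run of this process on $G$. By minimality, a merge has at most $t-1$ links, and hence at most $t+1$ participants.

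\begin{lemma}\label{one}
If $G$ percolates and has at least $t+1$ vertices, then the merging process ends with a single class.
\end{lemma}

\begin{proof}
Define $G^*\supseteq G$ by joining two distinct vertices whenever their final classes are adjacent. Vertices in the same class are twins in $G^*$. Moreover, two vertices with $t-1$ common neighbors in $G^*$ lie in the same class, since otherwise the classes of these neighbors would supply the links for another merge.

Suppose that adding a missing edge to $G^*$ completes a copy of $K_{2,t}$. The two vertices in its smaller part have $t-1$ common neighbors in $G^*$ but are not twins in $G^*$, which is impossible. Hence $\widehat{G}\subseteq G^*$, and $G^*$ is complete. Any two vertices now have $t-1$ common neighbors in $G^*$, so they lie in the same class.
\end{proof}

Fix $\rho>1$, and call $G$ {\sl $\rho$-sparse} if all its subgraphs on at most $t^3(t+1)$ vertices have density less than $\rho$. This excludes finitely many graphs, so by Theorem \ref{small}, $\Gnp$ is $\rho$-sparse with high probability when $p\ll n^{-1/\rho}$. By Lemma \ref{one}, the bound $p_c(n;K_{2,t})=\Omega(n^{-1/\rho})$ thus follows from the statement
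\begin{equation}\label{goal}
\text{in a $\rho$-sparse graph, no merge produces a class with more than two vertices.}
\end{equation}
Define the {\sl cost} of a merge $\mu$ by
$$c(\mu)=\ell(\mu)-1-(\rho-1)\sigma(\mu),$$
and the cost of a history as the sum of the costs of its merges.

\begin{lemma}\label{cost}
In a $\rho$-sparse graph $G$, every history $M$ with $|M|\leqslant t^3$ has cost less than $1$.
\end{lemma}

\begin{proof}
Let $F$ be the subgraph of $G$ induced on the union of all participants of merges in $M$. Then $F$ is connected. Indeed, by induction each participant of the last merge lies in a connected subgraph of $F$, and each link of that merge is adjacent to both merged classes.

Starting from the singletons of $V(F)$, perform only the merges of $M$, in their original order. This is possible because $M$ contains the merge producing each nonsingleton participant. Every vertex of $F$ first participates as a singleton, so
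$$|V(F)|\leqslant\sum_{\mu\in M}\sigma(\mu)\leqslant t^3(t+1).$$

Now follow the quotient graph of $F$. A merge $\mu$ of $X$ and $Y$ lowers its number of vertices by one. It lowers its number of edges by at least $\ell(\mu)$, since for each link $Z$ the edges $XZ$ and $YZ$ become one edge. (If $X$ and $Y$ are both links, then the three edges $XX$, $XY$, $YY$ become one.) The first quotient graph is $F$. The last one is connected, so its number of edges minus its number of vertices is at least $-1$. Thus
$$|E(F)|-|V(F)|\geqslant-1+\sum_{\mu\in M}\big(\ell(\mu)-1\big).$$
Since $G$ is $\rho$-sparse, the two displays give
$$0>|E(F)|-\rho|V(F)|\geqslant-1+\sum_{\mu\in M}c(\mu),$$
which is the assertion.
\end{proof}

Below, a {\sl pair} is a class with two vertices.

\begin{theorem}\label{lower}
For every fixed $t\geqslant4$, we have $p_c(n;K_{2,t})=\Omega(n^{-t/(2t-3)})$.
\end{theorem}

\begin{proof}
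We prove \eqref{goal} for $\rho=2-3/t$. A merge whose participants are all singletons has $\ell=t-1$ and $\sigma=t+1$, and so costs $3/t$. It suffices to show that there is no other merge.

Otherwise, let $\mu$ be the first other merge, and let $k$ be the number of its nonsingleton participants, so that $1\leqslant k\leqslant t+1$. These participants are pairs, and the history of $\mu$ consists of $\mu$ and $k$ merges of cost $3/t$. With $\ell=\ell(\mu)$, we have $\sigma(\mu)\leqslant\ell+2-k$ and $\ell\geqslant t-1-k$. So the history costs at least
$$\frac{3k}{t}+\ell-1-\Big(1-\frac3t\Big)(\ell+2-k)=k-3+\frac{3(\ell+2)}{t}\geqslant1+(k-1)\Big(1-\frac3t\Big)\geqslant1,$$
contrary to Lemma \ref{cost}.
\end{proof}

\begin{theorem}\label{four}
We have $p_c(n;K_{2,4})=\Theta(n^{-10/13})$.
\end{theorem}

\begin{proof}
Since $\eta(4)=13/10$, the upper bound is Theorem \ref{upper}. Suppose that \eqref{goal} fails for $t=4$ and $\rho=13/10$. Let $\mu$ be the first merge that either produces a class with more than two vertices or has more than five merges in its history, and let $M$ be its history. Then $|M|\leqslant1+5\cdot5$, so $M$ costs less than $1$ by Lemma \ref{cost}.

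All participants of merges in $M$ are singletons or pairs. Hence each of these merges has either
\begin{itemize}
\item three links, so that $\sigma\leqslant3+2$ and its cost is at least $5/10$; or
\item two links, one of which is a pair, so that $\sigma\leqslant1+2$ and its cost is at least $1/10$.
\end{itemize}
In both cases the summand $2$ accounts for the two merged classes. The earliest merge of $M$ involves only singletons, so it has three links. Thus $M$ costs at least $(|M|+4)/10$, which gives $|M|\leqslant5$.

By the choice of $\mu$, one of the two classes that it merges, say $X$, is therefore a pair. This lowers our bound on $\sigma(\mu)$ by one. So $M$ costs at least $(|M|+7)/10$, and at least $13/10$ if $\mu$ has three links. It follows that $\mu$ has two links and that $M$ consists only of $\mu$ and the merge producing $X$. One link of $\mu$ is a pair, and this pair can only be $X$. Thus $X$ is adjacent to itself, that is, $X$ is an edge of $G$. With the three links of the merge producing $X$, we obtain a subgraph with $5$ vertices and $7$ edges. As $7/5>\rho$, this is a contradiction.
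\end{proof}

\section{Concluding remarks}

Bidgoli, Mohammadian and Tayfeh-Rezaie \cite{bmt} asked whether $p_c(n;K_{2,t})$ has order $n^{-1/\eta(t)}$ for all $t\geqslant4$, and suggested that the case $t=5$ should be within reach. Small changes to the arguments above settle that case and show that the general answer is negative.

\begin{remark}
We have $p_c(n;K_{2,5})=\Theta(n^{-11/16})$. To see this, take $\rho=\eta(5)=16/11$ and suppose that \eqref{goal} fails. Choose $\mu$ and $M$ as in the proof of Theorem \ref{four}, with ten merges in place of five. Then $|M|\leqslant61$, so $M$ costs less than $1$. By minimality, a merge of $M$ with $j$ pairs among its links has $j\leqslant2$ and exactly $4-2j$ singleton links, so it costs at least $(3-j)/11$. Hence $|M|\leqslant10$, and $\mu$ merges a pair $X$, which adds $5/11$ to the bound on its cost. The first merge of $M$ has $j=0$ and the second has $j\leqslant1$. So the total is below $1$ only if $|M|=2$ and $X$ is a link of $\mu$. Then $X$ is an edge whose ends have four common neighbors. This gives a subgraph of density $9/6>\rho$, a contradiction.
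\end{remark}

\begin{remark}
Let $t=2r+2\geqslant6$, $D=4r^2+3r+3$ and $\rho=(8r^2+2r+3)/D$. We claim that $p_c(n;K_{2,t})=\mathrm{O}(n^{-1/\rho})$. This improves Theorem \ref{upper}, because
$$\eta(t)-\rho=\frac{3(r-1)}{(3r^2+4r+3)D}>0.$$
Take a $4$-cycle $uvyw$ and attach $r$ stars of type I, $r$ stars of type II, and $r-1$ stars of type II with $w$ in the role of $v$. Also attach $t$ stars of type III with the roles of $u$ and $v$ exchanged. As before, the process puts $u$, $v$ and $w$ in sets of $r+1$, $r+1$ and $r$ pairwise twins. Then $y$ and $u$ have $2r+1=t-1$ common neighbors, so $u$ lies in a set of $r+2$ pairwise twins. Consequently the $t$ centers of type III become twins of $v$.

By the proof of Theorem \ref{upper}, it remains to check that this graph has no subgraph of density above $\rho$. Repeat the proof of Lemma \ref{density} with $\rho$ in place of $\eta$. Now $Da=8r$, $Db=4r$ and $D(2-\rho)=4r+3$, so the bounds on the contributions of the stars still hold. If $u\notin W$, then no star contributes a positive amount and $W$ induces a forest on the cycle, so $f(W)\leqslant0$. If $u\in W$, then $u$ and the stars of type I contribute at most $-2r-3$ to $Df(W)$. When present in $W$, the vertices $v$ and $w$, with their stars and their edges to $u$, contribute at most $r$ and $-3r$, respectively. The vertex $y$ with its edges contributes $4r+3$ if $v,w,y\in W$, and at most $0$ otherwise. In every case $f(W)\leqslant0$, and the claim follows.
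\end{remark}

\end{document}
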